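\documentclass{article}
\usepackage{amsmath,amssymb,enumerate,amsthm}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem*{Rem*}{Remark}
\theoremstyle{definition}
\newtheorem{Ex}[equation]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\title{Ordering closed surface bundles:\\ separatrices and Galois conjugates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study when the group of a closed three-manifold fibring over the
circle can be bi-ordered. Suppose the monodromy is pseudo-Anosov and its
characteristic polynomial on homology is the minimal polynomial of its
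stretch factor, a Salem number. We prove that the group is bi-orderable
exactly when the outgoing separatrices at some singularity lie in more
than one orbit. We also show that if all powers of a monodromy have
irreducible characteristic polynomial, then four positive eigenvalues
give a bi-ordering, whatever the other eigenvalues may be. The latter
result has a counterpart for automorphisms of free groups.
\end{abstract}

\section{Introduction}

An \emph{ordering} of a group will mean a strict total order invariant
under multiplication on both sides, and a group possessing one is
\emph{orderable}. An automorphism \emph{respects} an ordering if it
preserves the set of positive elements. A subgroup is \emph{convex} if it
contains everything lying between two of its elements. The convex
subgroups form a chain. If there is a largest proper one, then by
theorems of H\"older and Hion the quotient is an ordered subgroup of
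$\R$, on which automorphisms respecting the ordering act by positive
scalars \cite[Theorems 1.3.4 and 1.5.1]{MR}.

Let $\varphi$ be an orientation-preserving homeomorphism of a closed
oriented surface $S$ of genus $g\ge2$. Write $M_\varphi$ for its mapping
torus and $\Delta$ for its characteristic polynomial on $H_1(S)$. Then
$\pi_1(M_\varphi)$ is orderable precisely when $\varphi_*$ respects an
ordering of $\pi_1(S)$. Perron and Rolfsen \cite{PR03,PR06} proved that
this happens if every root of $\Delta$ is positive, and Clay and Rolfsen
\cite{CR} proved that it requires at least one positive root. (Positive
will always mean real and positive.) Linnell, Rhemtulla and Rolfsen
\cite{LRR} asked how much of the Perron--Rolfsen hypothesis is needed.
They settled the abelian case.

\begin{Prop}[{\cite[Proposition 2.2]{LRR}}]\label{PLRR}
An automorphism of a torsion-free abelian group of finite rank respects
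an ordering if and only if each eigenvalue has a positive Galois
conjugate.
\end{Prop}

Applying this to the lower central factors, they obtained orderings for
certain ``special'' polynomials with real roots. For a surface with
irreducible $\Delta$, their criterion still requires all roots to be
positive. Later criteria \cite{CCR,JL} use an invariant infinite cyclic
cover, and so need $1$ to be an eigenvalue. We shall work in the range
between one positive root and all roots positive.

Our first theorem shows that orderability there can depend on the
dynamics of $\varphi$. Call a pseudo-Anosov map $\varphi$ \emph{oriented}
if its stretch factor $\lambda$ is a root of $\Delta$. Equivalently, $S$
is a translation surface on which $\varphi$ has derivative
$\operatorname{diag}(\lambda,\lambda^{-1})$. The root $\lambda$ is then
simple and exceeds all others in modulus; see \cite[\S2]{LT}. From a
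singularity of cone angle $2\pi m$ there issue $m\ge2$ horizontal rays
pointing to the right, the \emph{outgoing separatrices}. We call
$\varphi$ \emph{fully rotating} if, for each singularity, its outgoing
separatrices all lie in one $\varphi$-orbit. We shall need the following
condition, in which roots are counted with multiplicity.
\begin{itemize}
\item[$(*)$] $\Delta$ has exactly two positive roots and at most two
negative roots, and its other roots lie on the unit circle.
\end{itemize}

\begin{Thm}\label{Tsep}
Let $\varphi$ be an oriented pseudo-Anosov map.
\begin{enumerate}[\normalfont(a)]
\item If $\varphi$ fixes every outgoing separatrix, then
$\pi_1(M_\varphi)$ is orderable.
\item If $\Delta$ is irreducible and $\varphi$ is not fully rotating,
then $\pi_1(M_\varphi)$ is orderable.
\item If $(*)$ holds and $\varphi$ is fully rotating, then
$\pi_1(M_\varphi)$ is not orderable.
\end{enumerate}
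In particular, if $\lambda$ is a Salem number of degree $2g$, then
$\pi_1(M_\varphi)$ is orderable if and only if $\varphi$ is not fully
rotating.
\end{Thm}

Example \ref{Esame} gives two closed hyperbolic bundles with the same
irreducible $\Delta$, exactly one of which has orderable group.

Our second theorem shows that two suitable eigenvalues make the dynamics
irrelevant. Let $H$ be either $\pi_1(S)$ or a free group of finite rank at
least $2$. Let $\theta$ be an automorphism of $H$, preserving orientation
in the surface case, with characteristic polynomial $\Delta$ on $H/H'$.
Call $\Delta$ \emph{strongly irreducible} if it is irreducible over $\Q$
and no quotient of two distinct roots is a root of unity. This says that
every positive power of $\theta$ has irreducible characteristic
polynomial. By a \emph{class} of roots we mean a pair
$\{\alpha,\alpha^{-1}\}$ in the surface case, and a single root in the
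free case.

\begin{Thm}\label{Tpair}
Let $\Delta$ be strongly irreducible. If $H$ is free, assume that
$\gamma\mapsto-1/\gamma$ does not permute the roots. Suppose there are
roots $\alpha,\beta$ in different classes such that $\alpha^a\beta^b$ has
a positive Galois conjugate for all integers $a,b\ge0$. Then $\theta$
respects an ordering of $H$. Such $\alpha,\beta$ exist in each of the
following cases.
\begin{enumerate}[\normalfont(i)]
\item There are two positive classes.
\item There are at least three real classes, one of them positive, and
either all roots are real or the Galois group is $2$-transitive on the
classes.
\end{enumerate}
\end{Thm}

Thus for a closed bundle with strongly irreducible $\Delta$, four
positive roots suffice in every genus, while two do not by Example
\ref{Esame}. If moreover $g\ge3$ and the roots are real, then the
Clay--Rolfsen condition is both necessary and sufficient. Together the
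theorems give the following classification.

\begin{Cor}\label{Cclass}
Let $\varphi$ be an oriented pseudo-Anosov map. Suppose either that
$g=2$, or that $\Delta$ is irreducible and $\Q(\lambda+\lambda^{-1})$ is
totally real. If $g\ge4$, suppose also that the Galois group is
$2$-transitive on the classes. Then $\pi_1(M_\varphi)$ fails to be
orderable if and only if $(*)$ holds and $\varphi$ is fully rotating.
\end{Cor}

We do not classify all monodromies. Most reducible polynomials are left
open, as are the cases with a single positive class which neither theorem
covers.

Both constructions of orderings use the fact that the Alexander module
$H'/H''$ has almost no invariant submodules (Section \ref{Smodule}).
Theorem \ref{Tpair} is proved in Section \ref{Spair}, and Theorem
\ref{Tsep} in Sections \ref{Ssep} and \ref{Sobs}. The idea of ordering a
free normal subgroup through its own lower central series is used in
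\cite{CCR,JL}, and by Johnson and Segerman \cite{JS} for punctured torus
bundles. The orderings of \cite{JS}, in which the commutator subgroup of
the fibre has no largest proper convex subgroup, are the closest
precedent for those of Section \ref{Ssep}.

\section{Invariant submodules of the Alexander module}\label{Smodule}

We begin with a local problem. Let $V=\C^n$. On a Zariski neighbourhood
of $0$ in $V^*$, with $0$ removed, let $P$ be an algebraic subbundle of
rank $k\ge1$ of the trivial bundle $V$, such that
\begin{equation}\label{Eperp}
z(P_z)=0\quad\text{for all }z.
\end{equation}
For nonzero $v\in V$ and $\xi\in V^*$ put
\[
Y_v=\{z\mid v\in P_z\},\qquad Z_\xi=\{z\mid \xi(P_z)=0\}.
\]
These are the zero schemes of sections of $V/P$ and $P^*$, so their
components have dimension at least $k$ and $n-k$ respectively. They are
disjoint if $\xi(v)\ne0$.

\begin{Lem}\label{Lsmooth}
Suppose $\xi(v)=1$. Then the closures $\bar Y_v$ and $\bar Z_\xi$ contain
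$0$, and are smooth and transverse there, of dimensions $k$ and $n-k$.
The schemes $Y_v$ and $Z_\xi$ are reduced near $0$.
\end{Lem}
\begin{proof}
By \eqref{Eperp}, small multiples of $\xi$ lie in $Z_\xi$, so
$0\in\bar Z_\xi$. Choose a Hermitian product on $V$ with
$\xi=\langle\cdot,v\rangle$, and define $z^\sharp$ by
$z=\langle\cdot,z^\sharp\rangle$. Then $z^\sharp\in P_z^\perp$. Over a
small sphere $\Sigma$ about $0$, write $v=v'+v''$ according to
$V=P\oplus P^\perp$. The zero sets of $v'$ and $v''$ are
$Z_\xi\cap\Sigma$ and $Y_v\cap\Sigma$.

The map $(z,t)\mapsto(1-t)v+tz^\sharp$ has exactly one zero on
$\Sigma\times[0,1]$, and this zero is nondegenerate. The same therefore
holds for the pair of sections
\[
v'\ \text{ of } P,\qquad (1-t)v''+tz^\sharp\ \text{ of } P^\perp .
\]
The second section has no zeros at $t=1$. Perturb both slightly to make
them transverse. The zero set of the second then projects to a chain in
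$\Sigma$ which is bounded by the zero cycle of $v''$ and meets the zero
cycle of $v'$ algebraically once. So these two cycles have linking number
$\pm1$.

It follows that $0\in\bar Y_v$. As $\bar Y_v$ and $\bar Z_\xi$ meet only
at $0$ nearby, all their components through $0$ have dimensions exactly
$k$ and $n-k$. Our two cycles are thus, up to sign and homology in
disjoint neighbourhoods, the links of the effective cycles defined by the
schemes $Y_v$ and $Z_\xi$. The linking number of these links is the
intersection multiplicity at $0$. Each pair of components contributes
positively to it, and contributes $1$ only if both have multiplicity one
and they are smooth and transverse \cite[Proposition 8.2]{Fu}. This
proves the first assertion. The two schemes are generically reduced local
complete intersections near $0$, so they are reduced there.
\end{proof}

For bundles pulled back from projective space, the next result is closely
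related to the theorem of Glover, Homer and Stong \cite{GHS} on splittings
of the tangent bundle.

\begin{Prop}\label{Prank}
The rank $k$ is $1$ or $n-1$.
\end{Prop}
\begin{proof}
Let $\Lambda_v\subset V^*$ be the tangent space of $\bar Y_v$ at $0$. It
has dimension $k$, depends only on the line $\C v$, and annihilates $v$ by
\eqref{Eperp}. We claim that it depends holomorphically on $v$.

Fix $v_0$ and $\xi$ with $\xi(v_0)=1$. Take local coordinates
$(y,y')\in\C^k\times\C^{n-k}$ in which $\bar Z_\xi=\{y=0\}$. There are
small polydiscs $D,D'$ such that $Y_v$ misses $\bar D\times\partial D'$
for all $v$ near $v_0$. The projection of $\bar Y_v\cap(D\times D')$ to
$D$ is then proper and finite, and every component maps onto $D$. The
fibre over $0$ is a single point, where the projection is a local
isomorphism by Lemma \ref{Lsmooth}. So this set is the graph of a map
$f_v\colon D\to D'$. The bounded map $(y,v)\mapsto f_v(y)$ has a closed
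analytic graph and is therefore holomorphic. This proves the claim.

Replacing $P$ by $\Lambda$ and exchanging $V$ with $V^*$, we may now
assume that $P$ comes from $\mathbb P^{n-1}$. Then $\bar Y_v$ and
$\bar Z_\xi$ are cones which are smooth at the vertex, so they are linear
subspaces. Since the zero schemes are reduced, $V/P$ restricts on a
linear $\mathbb P^{k-1}$ to its normal bundle $\mathcal O(1)^{n-k}$.
Likewise $P^*$ restricts on a linear $\mathbb P^{n-k-1}$ to
$\mathcal O(1)^k$.

Suppose $2\le k\le n-2$, and let $h$ be the hyperplane class. We find
$c_1(V/P)=(n-k)h$ and $c_1(P)=-kh$, whence $n=2k$. Also
$c_2(V/P)=c_2(P)=\binom k2h^2$. For $k\ge3$ this follows by restriction,
and for $k=2$ these are the classes of the zero schemes. Thus the trivial
bundle has $c_2=(2\binom k2-k^2)h^2=-kh^2\ne0$, a contradiction.
\end{proof}

Now let $H,\theta,\Delta$ be as in the Introduction, and let
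$n=\deg\Delta$. Put
\[
R=\C[H/H']=\C[t_1^{\pm1},\dots,t_n^{\pm1}],\qquad B=(H'/H'')\otimes\C .
\]
Conjugation makes $B$ an $R$-module, on which $\theta$ acts semilinearly.

\begin{Lem}\label{Lfinite}
If $\Delta$ is strongly irreducible, then every proper $\theta$-invariant
Zariski closed subset of $\operatorname{Spec}R=(\C^*)^n$ is finite.
\end{Lem}
\begin{proof}
This is well known; here is a short argument. A component of dimension
$d$ is preserved by a power of $\theta$. By \cite{BG}, its tropicalization
is a finite union of rational polyhedral cones of dimension $d$. A further
power of $\theta$ preserves the linear span of each cone. This span is a
proper rational subspace, so $d=0$.
\end{proof}

\begin{Prop}\label{Pmodule}
Let $\Delta$ be strongly irreducible, and let $B_0$ be a
$\theta$-invariant submodule with $B/B_0$ nonzero and torsion free. If $H$
is a surface group, then $B_0=0$. If $H$ is free, then either $B_0=0$, or
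$B_0=Rv$, where the image of $v$ in
$(H'/[H,H'])\otimes\C=\bigwedge^2H_1(H;\C)$ is a nondegenerate eigenvector
of $\theta$.
\end{Prop}
\begin{proof}
Let $F$ be $H$ in the free case, and the group of the once-punctured
surface otherwise. Lift $\theta$ to an automorphism of $F$, and put
$z_i=t_i-1$. Fox derivatives identify $(F'/F'')\otimes\C$ with
\[
E=\{v\in R^n\mid \textstyle\sum z_iv_i=0\},
\]
the commutators of the generators corresponding to the vectors
$z_ie_j-z_je_i$. The action of $\theta$ extends semilinearly to $R^n$ by
the Fox Jacobian. In the surface case $B=E/Rc$, where $c$ comes from the
relator. The entries of $c$ are the $z_i$, up to units and order.

Let $P\subset E$ be the inverse image of $B_0$. It has rank at most $n-2$,
and $R^n/P$ is torsion free. By Lemma \ref{Lfinite}, $R^n/P$ is locally
free outside a finite set. So $P$ defines a subbundle satisfying
\eqref{Eperp} on a punctured neighbourhood of $z=0$, and its rank is at
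most $1$ by Proposition \ref{Prank}. In the surface case $P$ contains $c$,
whose entries have no common factor. Hence $P=Rc$ and $B_0=0$.

Suppose $H$ is free and $P$ has rank $1$. As $R$ has unique factorization,
$P=Rv$ for some $v$, and $\theta v$ is a unit multiple of $v$. The image
of $v$ in the exterior square is its linear part at $z=0$, and it remains
to show that this is nondegenerate. The zero of $v$ at $z=0$ is isolated,
so $v_1,\dots,v_n$ is a regular sequence in the local ring. The relation
$\sum z_iv_i=0$ then forces every $z_i$ into the ideal
$(v_1,\dots,v_n)$, as required.
\end{proof}

\section{Orderings from a pair of eigenvalues}\label{Spair}

In this section we prove Theorem \ref{Tpair}. The lower central factors
of $H$ need not have invariant orderings. We shall discard the offending
eigenvalues from the Malcev completion and show that $H$ still embeds in
what is left.

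\begin{Lem}\label{Lroots}
Let $\Delta$ be strongly irreducible. If $\alpha^a=\beta^b$ for roots
$\alpha,\beta$ and integers $a,b$, then $|a|=|b|$.
\end{Lem}
\begin{proof}
Let $m$ be the maximum of $\bigl|\log|\gamma|\bigr|$ over the roots
$\gamma$. It is nonzero by Kronecker's theorem. Comparing the Galois
conjugates of the two sides gives $|a|m=|b|m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tpair}]
In case (i), take $\alpha$ and $\beta$ positive. If (ii) holds but (i)
does not, take them negative. Then $\alpha^a\beta^b>0$ when $a+b$ is even.
If $a$ is odd and $b$ is even, apply a Galois automorphism making
$\alpha$ positive and keeping $\beta$ real. The remaining case is
symmetric.

We turn to the main assertion, and first adjust the pair. If $H$ is free
and inversion permutes the roots, replace $\alpha$ by a positive conjugate
and take $\beta=\alpha^{-1}$. Next, in all cases, replace $\beta$ by
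$\alpha^m\beta$, where $m\ge0$ is largest such that this is a root other
than $\alpha$. By Lemma \ref{Lroots}, this does not affect whether
$\beta=\alpha^{-1}$. So the hypotheses persist, and now
\begin{equation}\label{Eres}
\text{no root other than $\alpha,\beta$ has the form $\alpha^m\beta$ with
$m\ge0$.}
\end{equation}

\emph{A two-generator quotient.}
Let $\g$ be the Lie algebra of the complex pro-unipotent (Malcev)
completion of $H$, with closed lower central series $\g_j$. Say that an
element has \emph{weight} $\mu$ if its image in each $\g/\g_j$ lies in the
generalized $\mu$-eigenspace of $\theta$. Weights multiply under brackets.
Lift an eigenbasis of $\g/\g_2$ to elements $x_\gamma$ of weight $\gamma$,
one for each root. Every element of weight $\mu$ is then a series of
brackets of weight $\mu$ in the $x_\gamma$.

Let $\mathfrak f$ be the completed free Lie algebra on $x,y$. We claim
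that there is a continuous homomorphism $\pi\colon\g\to\mathfrak f$ with
\[
\pi(x_\alpha)=x,\qquad\pi(x_\beta)=y,\qquad\pi(x_\gamma)=0
\quad(\gamma\ne\alpha,\beta).
\]
In the free case $\g$ is free on the $x_\gamma$, so this is clear. In the
surface case there is one relator, whose quadratic part is the symplectic
class and has weight $1$. The component of weight $1$ of the relator is a
relation with the same quadratic part, so it generates the same closed
ideal. It is killed by $\pi$ unless $\alpha^a\beta^b=1$ for some
$a,b\ge1$. In that event $a=b$ by Lemma \ref{Lroots}, so the quotient of
the distinct roots $\beta$ and $\alpha^{-1}$ is a root of unity. This is
impossible, and the claim follows.

Let $\rho\colon H\to\exp\mathfrak f$ be the resulting homomorphism. We
show that it is injective. Write $\chi(h)$ for the coefficient of $x$ in
$\log\rho(h)$. Then $\chi$ is injective on $H/H'$, because its kernel is
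$\theta$-invariant and $\Delta$ is irreducible. So $\ker\rho\subseteq H'$.

\emph{The terms linear in $y$.}
For $w\in H'$, write the part of $\log\rho(w)$ of degree one in $y$ as
$\ell(w)y$, where $\ell(w)\in\C[[s]]$ and $s=\operatorname{ad}x$. This
defines a linear map $\ell\colon B\to\C[[s]]$ satisfying
\[
\ell(hwh^{-1})=e^{\chi(h)s}\ell(w).
\]
The coefficient of $s$ in $\ell(w)$ is that of $[x,y]$ in $\log\rho(w)$, so
$\ell\ne0$. Distinct exponentials are linearly independent, so $R$ embeds
in $\C[[s]]$ and $B/\ker\ell$ is torsion free.

We check that $\ker\ell$ is $\theta$-invariant. Let $\kk\subset\g$ be the
invariant ideal of elements with zero coefficient of $x_\alpha$. Let $s$
act on $\kk/\overline{[\kk,\kk]}$ by $\operatorname{ad}x_\alpha$. This
$\C[[s]]$-module is generated by the $x_\gamma$ with $\gamma\ne\alpha$,
and $\theta$ acts on it semilinearly. The map $\ell$ factors through the
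map $\bar\pi$ from this module to $\C[[s]]y$ induced by $\pi$. The kernel
of $\bar\pi$ is generated by the $x_\gamma$ with $\gamma\ne\alpha,\beta$.
For such $\gamma$, the elements $\theta^{\pm1}x_\gamma$ have weight
$\gamma$, whereas only brackets of weight $\alpha^m\beta$ contribute to
$s^my$. So $\bar\pi(\theta^{\pm1}x_\gamma)=0$ by \eqref{Eres}, and
invariance follows.

Suppose $\ker\ell\ne0$. By Proposition \ref{Pmodule}, $H$ is free and
$\ell$ kills some $v$ whose image $\omega$ in the exterior square is a
nondegenerate eigenvector, with eigenvalue $\mu$ say. Nondegeneracy implies
that $\gamma\mapsto\mu/\gamma$ permutes the roots, and that every
$x_\gamma\wedge x_{\mu/\gamma}$ occurs in $\omega$. Multiplying the roots
together gives $\mu^n=1$. If $\mu'$ is conjugate to $\mu$, then
$\mu/\gamma$ and $\mu'/\gamma$ are both roots, so $\mu'=\mu$ by strong
irreducibility. Thus $\mu=\pm1$. The hypothesis excludes $-1$. If $\mu=1$,
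then we have arranged that $\beta=\alpha^{-1}$, so the coefficient of $s$
in $\ell(v)$ is nonzero. This contradiction shows that $\ell$ is injective.

\emph{The higher terms.}
The group $K=H'$ is free. Let $w\ne1$ lie in the term $K_m$ of its lower
central series but not in $K_{m+1}$. By Magnus's theorem, $w$ has nonzero
image under the natural map $K_m/K_{m+1}\to B^{\otimes m}$, where tensor
products are over $\C$. The part of $\log\rho(w)$ of degree $m$ in $y$ is
obtained from this image by applying
\[
\ell^{\otimes m}\colon B^{\otimes m}\longrightarrow\C[[s_1,\dots,s_m]]
\]
and reading $s_1^{i_1}\cdots s_m^{i_m}$ as the associative product
$(s^{i_1}y)\cdots(s^{i_m}y)$. These products are linearly independent, by
Lazard elimination, and $\ell^{\otimes m}$ is injective. So $\rho(w)\ne1$,
and $\rho$ is injective.

\emph{The ordering.}
Let $\mathfrak a$ be the closed ideal of $\g$ generated by the elements
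whose weights are not of the form $\alpha^a\beta^b$ with $a,b\ge0$. It is
$\theta$-invariant and $\pi(\mathfrak a)=0$. The subgroups
\[
H_j=\{h\in H\mid\log h\in\mathfrak a+\g_j\}
\]
form an invariant central series. Their intersection is trivial because
$\rho$ is injective. The finitely generated group $H_j/H_{j+1}$ embeds
equivariantly in $(\mathfrak a+\g_j)/(\mathfrak a+\g_{j+1})$. So it is
torsion free, and each of its eigenvalues is conjugate to some
$\alpha^a\beta^b$. By Proposition \ref{PLRR} it has an invariant ordering.
Declare $h\in H_j\setminus H_{j+1}$ positive when its image in
$H_j/H_{j+1}$ is positive. This is the required ordering of $H$.
\end{proof}

\begin{Rem*}
The extra hypothesis for free groups cannot be dropped. An
orientation-reversing homeomorphism of a surface with one boundary
component sends the boundary word to a conjugate of its inverse, however
many positive eigenvalues it has. Note also that case (i) applies to the
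monodromies of the knots $6_2$ and $7_6$, so the theorem contradicts the
non-orderability claimed for their groups in the preprint \cite{AM}.
\end{Rem*}

\section{Orderings from separatrices}\label{Ssep}

From now on $\varphi$ is an oriented pseudo-Anosov map and $H=\pi_1(S)$.
We regard $G=\pi_1(M_\varphi)$ as the group of lifts of powers of $\varphi$
to the universal cover $\tilde S$. Let $x\colon\tilde S\to\R$ be a
primitive of the horizontal form $dx$. Then $G$ acts on the values of $x$
by increasing affine maps, and $h\in H$ acts by a translation $\tau(h)$.
Recall that no horizontal segment joins two singularities.

The first lemma is a form of the argument of \cite{PR03}; compare
\cite[Proposition 3.2]{CCR}.

\begin{Lem}\label{Ltensor}
Let a group act by automorphisms on a free group $K$. If the real vector
space $W=(K/K')\otimes\R$ has an invariant ordering compatible with
multiplication by positive scalars, then $K$ has an invariant ordering.
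\end{Lem}
\begin{proof}
A finite dimensional subspace of $W$ has an ordered basis in which the
sign of a vector is that of its first nonzero coordinate. Two such bases
differ by a triangular matrix with positive diagonal. Such a basis extends,
by inserting vectors, to one for any larger finite dimensional subspace.
The lexicographically ordered product bases therefore define a canonical,
and hence invariant, ordering of each $W^{\otimes m}$. Now use the natural
embeddings $K_m/K_{m+1}\to W^{\otimes m}$ and the equality $\bigcap K_m=1$.
\end{proof}

The next lemma is a standard fact from the theory of the invariants of
Bieri, Neumann, Strebel and Renz \cite{BNS,BR}. Given a homomorphism $\tau$
to $\R$, the \emph{height} of a word is the largest value of $\tau$ on its
initial segments.

\begin{Lem}\label{Lhalf}
Let $Q$ be a torsion-free nilpotent group with a finite presentation
having relators $r_i$, and let $\tau\colon Q\to\R$ be a nonzero
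homomorphism. There is a constant $c$ with the following properties.
\begin{enumerate}[\normalfont(i)]
\item Each $q$ with $\tau(q)\le0$ is represented by a word of height at
most $c$.
\item Each word of height at most $b$ representing $1$ is freely equal to
a product of words $ur_i^{\pm1}u^{-1}$, with every $u$ of height at most
$b+c$.
\end{enumerate}
\end{Lem}
\begin{proof}
The group $Q$ is a cocompact lattice in a simply connected nilpotent Lie
group. There $\tau$ extends to a homomorphism which is linear in
exponential coordinates, so each set $\{\tau\le b\}$ is contractible. By
cocompactness, paths and discs in such a set can be replaced by edge paths
and van Kampen diagrams at uniformly bounded distance.
\end{proof}

\begin{Lem}\label{Lconn}
Let $K\subseteq\ker\tau$ be normal in $H$, with $H/K$ torsion-free
nilpotent. Then for every $a$ the subset $\{x<a\}$ of $S_K=\tilde S/K$ is
connected.
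\end{Lem}
\begin{proof}
By Lemma \ref{Lhalf}(i) and compactness of $S$, there is a constant $c'$
such that any two points of $\{x<a-c'\}$ can be joined in $\{x<a\}$. Any
point of $\{x<a\}$ can be moved horizontally to the left into
$\{x<a-c'\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tsep}(a) and (b)]
Let $K=\ker\tau$, a free group. The quotient $H/K\subset\R$ has a
$G$-invariant ordering. By Lemma \ref{Ltensor}, it suffices to order the
real vector space $W=H_1(S_K;\R)$ invariantly under $G$.

Let $\mathcal N$ be the Novikov field of real series
$\sum_{a\in\R}c_aT^a$ having finitely many nonzero terms above each
exponent. Order it by the sign of the top coefficient. The action of $G$ on
exponents respects this ordering. The map $h\mapsto T^{\tau(h)}$ embeds
$\R[H/K]$ in $\mathcal N$.

Let $\mathcal U$ be the space of real functions on the outgoing
separatrices of $S$ whose sum at each singularity is zero. It has
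dimension $\sum(m-1)=2g-2$. For $u\in\mathcal U$ and a singularity $p$ of
$S_K$, put $z_p=\sum u(\sigma)\sigma$, summed over the outgoing
separatrices at $p$. This is a locally finite $1$-cycle. Using intersection
numbers, define
\[
\ell_u\colon W\to\mathcal N,\qquad
\ell_u(w)=\sum_p\,(w\cdot z_p)\,T^{x(p)}.
\]
The series lies in $\mathcal N$, because if $z_p$ meets a given compact set
and $x(p)\ge a$, then $p$ is within a bounded distance of that set. The map
$\ell_u$ is $\R[H/K]$-linear. It is $G$-equivariant if $u$ is
$\varphi$-invariant.

Let $\sigma$ be an outgoing separatrix at $p\in S_K$, and put $a=x(p)$. Near
$p$, sectors on which $x<a$ alternate with sectors on which $x>a$, and each
of the latter contains one outgoing separatrix. By Lemma \ref{Lconn} there
is a loop $w_\sigma$ which passes through $p$ by way of the two lower
sectors adjacent to $\sigma$, and otherwise lies in $\{x<a\}$. It misses
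$z_{p'}$ whenever $p'\ne p$ and $x(p')\ge a$. It can be pushed off $p$ so
as to cross $z_p$ just once, at $\sigma$. With a suitable orientation,
therefore,
\begin{equation}\label{Elead}
\ell_u(w_\sigma)=u(\sigma)T^a+\text{lower terms}\qquad
\text{for all }u\in\mathcal U.
\end{equation}

For (b), the hypothesis provides a nonzero $\varphi$-invariant
$u\in\mathcal U$, and $\ell_u\ne0$ by \eqref{Elead}. Irreducibility gives
$K=H'$. Moreover $\Delta$ is strongly irreducible, since otherwise a Galois
automorphism would produce a second root of modulus $\lambda$. Proposition
\ref{Pmodule}, applied to the complexified kernel of $\ell_u$, shows that
$\ell_u$ is injective. So $W$ inherits an invariant ordering from
$\mathcal N$.

For (a), every element of $\mathcal U$ is invariant. Choose a basis
$u_1,\dots,u_{2g-2}$. The $\ell_{u_i}$ are linearly independent over
$\mathcal N$. Indeed, given $f_i\in\mathcal N$ not all zero, let $d$ be the
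largest exponent occurring in them, and let $c_i$ be the coefficient of
$T^d$ in $f_i$. Choose $\sigma$ with $\sum c_iu_i(\sigma)\ne0$. Then
$\sum f_i\ell_{u_i}(w_\sigma)\ne0$ by \eqref{Elead}.

Now $W$ is the middle homology of the cellular complex
$A\to A^{2g}\to A$, where $A=\R[H/K]$. The entries of each of the two maps
generate the augmentation ideal. They have no common factor, because $H/K$
is invariant under multiplication by the irrational number $\lambda$ and so
has rank at least $2$. Thus $W$ is torsion free of rank $2g-2$ over $A$.
Consequently the $\ell_{u_i}$ embed $W$ equivariantly in
$\mathcal N^{2g-2}$, which we order lexicographically.
\end{proof}

\section{Fully rotating monodromy}\label{Sobs}

We now prove Theorem \ref{Tsep}(c). Assume $(*)$, and suppose that $G$ is
ordered. The first two lemmas show that the ordering must resemble those of
Section \ref{Ssep}. The third brings in the separatrices.

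\begin{Lem}\label{Lnil}
There is a convex subgroup $K\ne1$ of $H$, normal in $G$, such that $H/K$
is torsion-free nilpotent and $K$ has no largest proper convex subgroup.
\end{Lem}
\begin{proof}
Put $N_1=H$, and let $N_{i+1}$ be the largest proper convex subgroup of
$N_i$ for as long as there is one. Each $N_i$ is normal in $G$, which acts
on $N_i/N_{i+1}\subset\R$ by positive scalars. Since $\Delta(1)\ne0$, the
image of $H$ in $G/G'$ is finite, so $H$ acts trivially. Thus each $H/N_i$
is torsion-free nilpotent, and in particular $N_i\ne1$. It suffices to show
that $H/N_i$ has class at most $2$. Its Hirsch length is then bounded, and
the process stops.

Consider the complex graded Lie algebra of the lower central series of
$H/N_i$. Its eigenvalues are those of the factors $N_j/N_{j+1}$, so each
has a positive conjugate by Proposition \ref{PLRR}. Hence it is generated
by the images $x_\gamma$ of eigenvectors in $H_1(S;\C)$, where $\gamma$
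runs through the conjugates of $\lambda^{\pm1}$. These are simple roots,
and all other generalized eigenspaces map to zero.

By $(*)$, a product of two distinct roots is positive only if it equals
$1$. The set of these products is Galois invariant. So
$[x_\alpha,x_\beta]=0$ unless $\alpha\beta=1$. It follows that
$[x_\alpha,x_{1/\alpha}]$ commutes with $x_\beta$ for
$\beta\ne\alpha^{\pm1}$. The surface relation reads
$\sum c_\gamma[x_\gamma,x_{1/\gamma}]=0$, with one nonzero coefficient for
each reciprocal pair. So $[x_\alpha,x_{1/\alpha}]$ is a combination of the
other such brackets, and commutes with $x_\alpha$ and $x_{1/\alpha}$ too.
The class is therefore at most $2$.
\end{proof}

Fix this $K$ and put $Q=H/K$. We are free to turn the translation structure
through a multiple of a right angle, replacing $\varphi$ by $\varphi^{-1}$
if necessary. This does not affect full rotation, because the first return
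map at a singularity preserves the cyclic order of the horizontal and
vertical rays there.

\begin{Lem}\label{Lshift}
After such a change, $\tau(K)=0$, and for each component $U$ of each set
$\{x<a\}\subset\tilde S$, the stabilizer $K_U$ of $U$ in $K$ lies in a
proper convex subgroup of $K$.
\end{Lem}
\begin{proof}
Let $\CC$ be the chain of proper convex subgroups of $K$. Its union is $K$,
and $G$ acts on it by $h\cdot C=hCh^{-1}$. We say that something holds for
\emph{large} $C$ if it holds above some member of $\CC$. Each element of $K$
lies in, and so fixes, all large $C$. Choose a finite presentation of $Q$ on
generators of $H$, with relators $r_i$. A large $C$ contains the $r_i$, so it
is not fixed by $H$.

For a subgroup of $Q$, consider the members of $\CC$ fixed by chosen lifts
of a finite generating set. For large $C$, being so fixed is independent of
the choices. Let $Q_0$ be maximal among the normal subgroups for which this
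fixed set is unbounded, and let $\CC_0$ be its fixed set. Then $Q_0\ne Q$,
and each $h\in H$ sends large members of $\CC_0$ into $\CC_0$.

Let $z\in H$ represent a nontrivial central element of $Q/Q_0$. By
maximality, $z$ fixes no large member of $\CC_0$. Inverting $z$ if
necessary, take a large $C_0\in\CC_0$ with $z\cdot C_0>C_0$. The sequence
$z^j\cdot C_0$ is unbounded, since otherwise its union would be a member of
$\CC_0$ fixed by $z$. So the part of $\CC_0$ from $C_0$ upwards is the upper
half of the lexicographically ordered set
\[
\Omega=\Z\times\{C\in\CC_0\mid C_0\le C<z\cdot C_0\},
\]
with $z$ adding $1$ to the first coordinate $j$.

Each $h\in H$ commutes with $z$ on large members of $\CC_0$. It therefore
agrees on large members with a unique order automorphism $\bar h$ of
$\Omega$ commuting with $z$. This defines an action of $Q$ on $\Omega$. The
translation number $\nu(h)=\lim j(\bar h^nC)/n$ satisfies
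\begin{equation}\label{Etrans}
|j(\bar hC)-j(C)-\nu(h)|\le1\qquad(C\in\Omega).
\end{equation}
It is a homogeneous quasimorphism on a nilpotent group, and hence a
homomorphism. Also $\nu(z)=1$.

We have $\nu(h)>0$ if and only if the sequence $(h^n\cdot C)_{n\ge0}$ is
unbounded for all large $C\in\CC$. This condition is invariant under
conjugation in $G$. So $\nu\in H^1(S;\R)$ is an eigenvector of $\varphi$ with
positive eigenvalue. By $(*)$, it is a positive multiple of $\pm[dx]$ or
$\pm[dy]$. After turning and rescaling the translation structure, we have
$\nu=\tau$. In particular $\tau(K)=0$.

Now fix $U$ and a point $o\in U$. For $k\in K_U$ there is a path in $U$ from
$o$ to $ko$. So by compactness of $S$, there is a constant $b$ such that
every element of $K_U$ is represented by a word of height at most $b$. By
Lemma \ref{Lhalf}(ii), it suffices to find $C\in\CC$ containing $ur_iu^{-1}$
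for all words $u$ of height at most $b+c$.

Choose $C_1\in\CC_0$ containing the $r_i$, so large that from $C_1$ upwards
the generators and their inverses act on $\CC_0$ as they do on $\Omega$. Put
$C=z^N\cdot C_1$, where $N\ge b+c+2$. By \eqref{Etrans} and induction on
length, every initial segment $w$ of $u$ satisfies
$w^{-1}\cdot C=\bar w^{-1}C\ge C_1$. Hence $r_i\in u^{-1}Cu$, as required.
\end{proof}

For each $a$, the group $K$ permutes the components of
$\{x<a\}\subset\tilde S$ transitively, by Lemma \ref{Lconn}. For such a
component $U$, let $D_U$ be the smallest convex subgroup of $K$ containing
$K_U$. It consists of the elements of $K$ lying between two elements of
$K_U$. Write $U\sim U'$ if $U'=kU$ for some $k\in D_U$. In that case
$D_{U'}=D_U$, so this is an equivalence relation.

Let $p\in\tilde S$ be a singularity. For $a\le x(p)$, let
$U_1(a),\dots,U_m(a)$ be the components of $\{x<a\}$ entered by the $m$
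leftward horizontal rays from $p$.

\begin{Lem}\label{Llocal}
If $\varphi$ is fully rotating, there is an $\varepsilon>0$ such that, for
every singularity $p$ and every $a\in[x(p)-\varepsilon,x(p)]$, the components
$U_1(a),\dots,U_m(a)$ are equivalent.
\end{Lem}
\begin{proof}
Write $U_i=U_i(x(p))$, and choose $k_i\in K$ with $k_iU_1=U_i$. Let $L$ be
the subgroup generated by all $k\in K$ which carry some $U_i$ to some $U_j$.
It is generated by $K_{U_1}$ and the $k_i$. By full rotation, some
$\gamma\in G$ fixes $p$ and permutes the $U_i$ transitively. This element
normalizes $L$.

Suppose some $k_i$ lies outside $D_{U_1}$. The greatest of the $k_i^{\pm1}$
then exceeds every element of $K_{U_1}$, and its powers are cofinal in $L$.
So $L$ has a largest proper convex subgroup, which contains $K_{U_1}$. We
obtain a nonzero homomorphism $\chi\colon L\to\R$ which kills $K_{U_1}$ and
satisfies $\chi(\gamma k\gamma^{-1})=\kappa\chi(k)$ for some $\kappa>0$. Put
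$f(U_i)=\chi(k_i)$. Whenever $kU_i=U_j$ we have $\chi(k)=f(U_j)-f(U_i)$, and
therefore
\[
f(\gamma U_j)-f(\gamma U_i)=\kappa\bigl(f(U_j)-f(U_i)\bigr).
\]
So $\gamma$ preserves the set where $f$ is greatest. By transitivity $f$ is
constant. Then $\chi=0$, a contradiction.

Thus each $k_i$ lies between two elements of $K_{U_1}$. Paths are compact,
so for all $a$ sufficiently close to $x(p)$ these finitely many elements
stabilize $U_1(a)$, and $k_iU_1(a)=U_i(a)$. This gives an $\varepsilon$ for
$p$. The relation $\sim$ is $H$-invariant and there are finitely many
$H$-orbits of singularities, so one $\varepsilon$ serves for all.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tsep}(c)]
Fix $a$, and let $q\in\tilde S$ satisfy $x(q)<a+\varepsilon$. A leftward
horizontal path of length $2\varepsilon$ from $q$ ends in a component of
$\{x<a\}$. The path meets at most one singularity $p$, where it has several
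continuations. These end in the same component if $x(p)<a$, and in equivalent
components otherwise, by Lemma \ref{Llocal}. So $q$ determines an equivalence
class of components. A limit of leftward paths is a leftward path, so this
class is a locally constant function of $q$. Hence all components of
$\{x<a\}$ inside one component of $\{x<a+\varepsilon\}$ are equivalent.

Fix $o\in\tilde S$. For $a>x(o)$, let $U^a$ be the component of $\{x<a\}$
containing $o$. If $k\in K$ stabilizes $U^{a+\varepsilon}$, we have just
shown that $kU^a=k'U^a$ for some $k'\in D_{U^a}$. So $k\in D_{U^a}$. Thus
$D_{U^{a+\varepsilon}}=D_{U^a}$ for every $a>x(o)$. Every element of $K$
stabilizes $U^a$ for large $a$, so $D_{U^a}=K$. This contradicts Lemma
\ref{Lshift}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cclass}]
One direction is Theorem \ref{Tsep}(c). For the other, suppose first that
$g\ge3$. If $\varphi$ is not fully rotating, use Theorem \ref{Tsep}(b). If
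$(*)$ fails, then there are two positive classes or two negative classes,
since every root is real or of modulus $1$. As $\lambda$ is a positive root,
case (i) or (ii) of Theorem \ref{Tpair} holds. We saw in Section \ref{Ssep}
that $\Delta$ is strongly irreducible, so that theorem applies.

Now let $g=2$. If $(*)$ fails, all roots are positive and \cite{PR06}
applies. By Theorem \ref{Tsep}(a), it remains to show that $\varphi$ is either
fully rotating or fixes every outgoing separatrix. This is clear if there is a
single singularity, for then $m=3$. Otherwise there are two, with $m=2$. The
hyperelliptic involution $\iota$ exchanges them, commutes with $\varphi$, and
has derivative $-1$. If $\varphi$ fixes both, it therefore rotates them alike,
and we are done. If $\varphi$ exchanges them, then $\varphi\iota$ fixes both
and permutes the four horizontal rays at each in a $4$-cycle. So
$\varphi^2=(\varphi\iota)^2$ exchanges the two outgoing separatrices at each,
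and $\varphi$ is fully rotating.
\end{proof}

\begin{Ex}\label{Esame}
Let $T_1,\dots,T_5$ be the positive Dehn twists in the standard chain of five
curves on the surface of genus $2$, and put
\[
\varphi_1=\iota\,(T_1^2T_3)(T_2T_4^3),\qquad
\varphi_2=\iota\,(T_1T_3T_5)(T_2^2T_4).
\]
Thurston's construction \cite{Th} makes each of these affine on a flat
surface. It is a translation surface, since the curves of a chain can be
oriented so that odd curves always cross even curves positively. The chain of
four curves has one complementary disc and the chain of five has two. So
$\varphi_1$ has one singularity and $\varphi_2$ has two.

The product of the two multitwists has derivative of trace $2-\mu$, where
$\mu$ is the larger eigenvalue of
$\left(\begin{smallmatrix}2&2\\1&4\end{smallmatrix}\right)$ or
$\left(\begin{smallmatrix}4&2\\1&2\end{smallmatrix}\right)$ respectively. In
both cases $\mu=3+\sqrt3$. So both $\varphi_i$ are oriented pseudo-Anosov maps
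with $\lambda+\lambda^{-1}=1+\sqrt3$, and $\Delta$ is the Salem polynomial
$X^4-2X^3-2X+1$.

Their Lefschetz number is $0$. An oriented map fixing all its outgoing
separatrices has fixed points, all of negative index. So both $\varphi_i$ are
fully rotating. Thus $\varphi_1$ permutes its outgoing separatrices with order
$3$, and $\varphi_2$ with order $2$ or $4$. By Theorem \ref{Tsep}, the $k$-fold
cyclic cover $M_{\varphi_1^k}$ has orderable group exactly when $3$ divides
$k$, whereas $M_{\varphi_2^k}$ has non-orderable group for every odd $k$.

In particular, $\varphi_1^3$ and $\varphi_2^3$ have the same irreducible
characteristic polynomial
\[
X^4-14X^3+24X^2-14X+1 .
\]
Both mapping tori are closed and hyperbolic, and only the first has orderable
fundamental group.
\end{Ex}

\end{document}
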